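\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\su}{\subseteq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpn}{\mathbb{F}_p^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{On the exponential growth of Erd\H{o}s--Ginzburg--Ziv constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large can a subset of $\Fpn$ be if no $p$ distinct elements of it add up to zero? Up to a factor of $p$, the answer is the Erd\H{o}s--Ginzburg--Ziv constant $\s(\Fpn)$. Sauermann proved the upper bound $C_p(2\sqrt p)^n$, and the best bound so far, due to Han and Zhang, is $(p-1)\binom{2n}{n}$, which has exponential base $4$.

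By sharpening the argument of Han and Zhang, we obtain the bound $8p\,\gamma_p^n/\sqrt n$ for every prime $p\geq 5$. Here $\gamma_p<4\cdot 2^{-1/p}$ is the base that the slice rank method gives when the elements are not required to be distinct.

For even moduli we go below the slice rank base. We prove $\s(\Z_{2q}^n)\leq 20q^2\cdot 3.28^n$ for every odd prime power $q$, using a new inequality for the ranks of random sets of pairwise sums. A separate argument gives smaller bases for small moduli, such as $\s(\Z_6^n)=O(2.363^n)$.
\end{abstract}

\section{Introduction}

How many points of $\Z^n$ does it take to guarantee that some $m$ of them have their centroid in $\Z^n$? The answer is the Erd\H{o}s--Ginzburg--Ziv constant $\s(\Z_m^n)$, the least $s$ such that each sequence of $s$ elements of $\Z_m^n$ has a zero-sum subsequence of length $m$. It equals $2m-1$ for $n=1$ \cite{egz} and $4m-3$ for $n=2$ \cite{reiher}. Harborth \cite{harborth} showed that
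\begin{equation}\label{eq-harborth}
\s(\Z_{2^a}^n)=(2^a-1)2^n+1\qquad\text{and}\qquad \s(\Z_{mm'}^n)\leq m\bigl(\s(\Z_{m'}^n)-1\bigr)+\s(\Z_m^n).
\end{equation}
Because of this inequality, work on upper bounds has concentrated on prime moduli $p$. In that case, $\s(\Fpn)$ agrees up to a factor of $p$ with the largest size of a set $A\su\Fpn$ in which no $p$ distinct elements sum to zero.

There is a natural target for this problem when $p$ is fixed and $n$ is large. Suppose that $A$ has the stronger property that $x_1+\dots+x_p=0$ with $x_1,\dots,x_p\in A$ forces $x_1=\dots=x_p$. Then the slice rank method \cite{clp,eg,tao} gives $|A|\leq\gamma_p^n$ (see Naslund \cite{naslund}), where
\[\gamma_p=\min_{0<t<1}\frac{1+t+\dots+t^{p-1}}{t^{(p-1)/p}}.\]
These numbers increase with $p$ and tend to $4$. Taking $t=1/2$ shows that $\gamma_p<4\cdot 2^{-1/p}$, and numerically $\gamma_3<2.756$, $\gamma_5<3.372$ and $\gamma_7<3.586$.

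For $p\geq5$, all previous bounds for the problem with distinct elements have a base larger than $\gamma_p$. Naslund \cite{naslund} and Fox and Sauermann \cite{fs} obtained a base linear in $p$. Sauermann \cite{sauermann} proved that $|A|\leq C_p(\sqrt{\gamma_p\,p})^n$, and Sauermann and Zakharov \cite{sz} lowered the base to $C_\varepsilon p^\varepsilon$ for any $\varepsilon>0$. Zakharov \cite{zakharov} showed that $\s(\Fpn)\leq 4^np$ when $p$ is large in terms of $n$. Very recently, Han and Zhang \cite{hz} answered a question of Alon and Dubiner \cite{ad} by proving
\begin{equation}\label{eq-hz}
\s(\Z_m^n)\leq \binom{2n}{n}(m-1)+1
\end{equation}
for all $m$ and $n$. Our first theorem reaches the base $\gamma_p$.

\begin{theorem}\label{thm-prime}
Let $p\geq 5$ be a prime and let $n\geq 1$. If $A\su\Fpn$ has no $p$ distinct elements with sum zero, then
\[|A|<\s(\Fpn)\leq \frac{8p}{\sqrt n}\cdot\gamma_p^n.\]
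\end{theorem}

This is smaller than (\ref{eq-hz}) by a factor of order $(4/\gamma_p)^n>2^{n/p}$, so it is an exponential improvement for each fixed $p$. The proof is that of Han and Zhang, run with a smaller space of polynomials, and the credit for the method belongs to them. The new ideas of this paper concern composite moduli, to which we now turn.

If $p$ is the largest prime factor of $m$ and $p$ is odd, then the reduction (\ref{eq-harborth}) gives the base $\gamma_p$ for $\s(\Z_m^n)$. It cannot give less unless the slice rank bound itself is improved. We show that for even moduli one can do better, with a base that stays away from $4$ however large $p$ is.

\begin{theorem}\label{thm-even}
Let $q$ be an odd prime power and let $n\geq 1$.
\begin{itemize}
\item[(i)] We have $\s(\Z_{2q}^n)\leq 20q^2\cdot 3.28^n$.
\item[(ii)] A sequence in $\Z_q^n$ with no zero-sum subsequence of length $2q$ has fewer than $20q^2\cdot 2.32^n$ terms.
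\end{itemize}
\end{theorem}

We have $3.28<\gamma_p$ for all $p\geq5$. Likewise, the base $2.32$ is below the slice rank base for an equation in $2p$ variables when $p$ is large, since the latter tends to $3\sqrt3/2\approx2.598$. When the odd part of the modulus is a small prime, a simpler argument gives a better base than (i).

\begin{theorem}\label{thm-small}
Let $m=2^ap$, where $a\geq1$ and $p$ is an odd prime. Then $\s(\Z_m^n)\leq C_m\beta_m^n$ for all $n$, where $C_m$ depends only on $m$ and
\[\beta_m=\gamma_p^{\,\log(2^ap)/\log(\gamma_p^ap)}<\gamma_p.\]
\end{theorem}

For example, $\beta_6<2.363$, $\beta_{10}<2.694$ and $\beta_{12}<2.239$. To our knowledge, the best previous bases in these three cases were $2.756$, $4$ and $2.756$. For fixed $p$, we have $\beta_m\to2$ as $a\to\infty$.

In the other direction, Edel \cite{edel} gave a lower bound with base $96^{1/6}\approx2.1398$ for all odd $m\geq 3$. Bhowmick \cite{bhowmick} recently obtained a base above $2$ for every $m$ that is not a power of two, and the base $2.049$ for $m=6$.

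Our theorems can be combined through (\ref{eq-harborth}). Pair the available factors $2$ of $m$ with the powers of its largest odd primes, and apply Theorem \ref{thm-even}(i) to each pair. Treating the remaining primes one at a time (see (\ref{eq-simple}) below) gives the following.

\begin{corollary}
Let $2^a$ be the largest power of two dividing $m$, and let $p_1>\dots>p_b$ be the odd prime factors of $m$. Then $\s(\Z_m^n)\leq C_m\cdot c^n$ for all $n$, where $c=3.28$ if $b\leq a$, and $c=\max(3.28,\gamma_{p_{a+1}})$ otherwise. In particular, $c<\gamma_{p_1}$ whenever $m$ is even and $p_1\geq5$.
\end{corollary}

\textit{Organization.} Section \ref{sect-overview} states two propositions and explains how they are used. Sections \ref{sect-selection} and \ref{sect-prime} prove the first proposition and Theorem \ref{thm-prime}, and Sections \ref{sect-graph} and \ref{sect-even} prove the second proposition and Theorem \ref{thm-even}. Theorem \ref{thm-small} is proved in Section \ref{sect-small}, and Section \ref{sect-remarks} discusses what remains open.

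\section{Proof Overview}\label{sect-overview}

Let $q$ be a power of a prime $p$, and put $D=(q-1)n$. In the ring $\F_p[u]/(u^q)$ we have $(1+u)^q=1$. Hence, for $0\leq j<q$, the coefficient $\binom{x}{j}\in\F_p$ of $u^j$ in $(1+u)^x$ is a well-defined function of $x\in\Z_q$. For $x\in\Z_q^n$ and $\alpha\in\{0,\dots,q-1\}^n$, write $\binom{x}{\alpha}=\prod_i\binom{x_i}{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$.

For a real number $d\geq0$, let $M(d)$ be the number of such $\alpha$ with $|\alpha|\leq d$, and let $\cP_d$ be the $\F_p$-span of the corresponding functions $\binom{x}{\alpha}$. For $q=p$, this is the space of polynomial functions of degree at most $d$. Using binomial coefficients to cover prime powers is a standard device, see for instance \cite{blasiak}. For every $0<t<1$ we have
\begin{equation}\label{eq-count}
\dim\cP_d\leq M(d)\leq\sum_\alpha t^{|\alpha|-d}=(1+t+\dots+t^{q-1})^n\,t^{-d}.
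\end{equation}

\begin{definition}
For $x\in\Z_q^n$, let $\ev_x$ be the functional $f\mapsto f(x)$ on $\cP_d$. For $X\su\Z_q^n$, the \emph{rank} $\rk_d(X)$ is the dimension of the span of $\{\ev_x: x\in X\}$. The \emph{closure} $\cl_d(X)$ is the set of all $z\in\Z_q^n$ such that $\ev_z$ lies in this span. A sequence in $\Z_q^n$ is \emph{$d$-independent} if the functionals of its terms are linearly independent.
\end{definition}

Thus $z\notin\cl_d(X)$ if and only if some $f\in\cP_d$ vanishes on $X$ but not at $z$. For $q=p$, this is the finite-degree Zariski closure of Nie and Wang \cite{nw}.

All of our zero-sum subsequences ultimately come from the following proposition. For $q=p$ and $k=1$, and with $d=n-1$, it is the heart of the proof of Han and Zhang \cite{hz}.

\begin{proposition}\label{prop-selection}
Let $k\geq1$ be an integer, let $d=D/(kq)$ and let $L=(k+1)q-1$. Suppose that $X_1,\dots,X_L\su\Z_q^n$ are sets whose closures $\cl_d(X_1),\dots,\cl_d(X_L)$ have a common point. Then there are a set $S\su\{1,\dots,L\}$ with $|S|\in\{q,2q,\dots,kq\}$ and elements $x_j\in X_j$ for $j\in S$ such that $\sum_{j\in S}x_j=0$.
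\end{proposition}

Any sequence with more than $(L-1)M(d)$ terms has $L$ disjoint subsequences whose closures meet. Together with the case $k=1$, this gives Theorem \ref{thm-prime}.

Now consider a sequence of length $N$ in $\Z_{2q}^n\cong\Z_2^n\times\Z_q^n$. The proof of (\ref{eq-harborth}) selects about $N/2$ disjoint pairs of terms that agree modulo $2$, and works with their sums. However, there are at least about $N^2/2^{n+1}$ such pairs, and we want to use this larger supply. The difficulty is that the pairs overlap, whereas the sets $X_1,\dots,X_L$ must be built from disjoint parts of the sequence. The next proposition deals with this at the cost of raising the degree.

\begin{proposition}\label{prop-graph}
Let $d,d'\geq0$ and let $L\geq1$ be an integer. Let $(x_v)_{v\in V}$ be a finite sequence in $\Z_q^n$, and let $(V,E)$ be a graph such that for each $v\in V$ the subsequence $(x_u)_{u:\,uv\in E}$ is $d'$-independent. For $U\su V$, put
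\[\Sigma(U)=\{x_u+x_v: u,v\in U,\ uv\in E\}.\]
If $|E|>3L^3M(d+d')$, then there are disjoint sets $U_1,\dots,U_L\su V$ such that the closures $\cl_d(\Sigma(U_1)),\dots,\cl_d(\Sigma(U_L))$ have a common point.
\end{proposition}

To prove this, we take a random set $U\su V$ of density $t$ and study the expected rank of $\Sigma(U)$ as a function of $t$. Its first derivative in degree $d+d'$ and its second derivative in degree $d$ together control the number of edges whose sum lies outside $\cl_d(\Sigma(U))$.

\section{Proof of Proposition \ref{prop-selection}}\label{sect-selection}

We need two identities. The first is Vandermonde's identity
\begin{equation}\label{eq-vandermonde}
\binom{x_1+\dots+x_\ell}{\alpha}=\sum_{\alpha_1+\dots+\alpha_\ell=\alpha}\binom{x_1}{\alpha_1}\cdots\binom{x_\ell}{\alpha_\ell}
\end{equation}
for $x_1,\dots,x_\ell\in\Z_q^n$, where the $\alpha_j$ range over vectors of non-negative integers. It shows in particular that $\cP_d$ is invariant under translations. The second is that for $s\in\Z_q$,
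\begin{equation}\label{eq-indicator}
\sum_{j=0}^{q-1}(-1)^j\binom{s}{j}=\begin{cases}1&\text{if }s=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
This is the expansion of $(1-1)^s$ for $0\leq s<q$. Consequently $\delta(x)=\sum_\alpha(-1)^{|\alpha|}\binom{x}{\alpha}$, with the sum taken over $\alpha\in\{0,\dots,q-1\}^n$, is the indicator function of $0\in\Z_q^n$.

Translating all sets $X_j$ by the same vector does not affect sums in which the number of terms is divisible by $q$. So we may assume that the common point of the closures is $0$. Then for each $j$ there are weights $w_j:X_j\to\F_p$ with $\sum_{x\in X_j}w_j(x)f(x)=f(0)$ for all $f\in\cP_d$. The moments $c_j(\alpha)=\sum_{x\in X_j}w_j(x)\binom{x}{\alpha}$ therefore satisfy
\[c_j(0)=1\qquad\text{and}\qquad c_j(\alpha)=0\quad\text{for }0<|\alpha|\leq d.\]
For $S\su\{1,\dots,L\}$, define the weighted count of zero sums
\[g(S)=\sum_{(x_j)\in\prod_{j\in S}X_j}\delta\Bigl(\sum_{j\in S}x_j\Bigr)\prod_{j\in S}w_j(x_j),\]
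so that $g(\emptyset)=1$. As $L<(k+1)q$, it suffices to find a non-empty $S$ such that $q$ divides $|S|$ and $g(S)\neq0$.

Expanding $\delta$ by (\ref{eq-vandermonde}) and grouping the terms by the set $T=\{j:\alpha_j\neq0\}$, we obtain
\[g(S)=\sum_{T\su S}h(T),\qquad\text{where}\quad h(T)=\sum_{(\alpha_j)_{j\in T}}\ \prod_{j\in T}(-1)^{|\alpha_j|}c_j(\alpha_j).\]
The last sum is over all families of non-zero vectors $\alpha_j$ whose sum lies in $\{0,\dots,q-1\}^n$. A non-zero term must have $|\alpha_j|>d$ for all $j\in T$, while $\sum_{j\in T}|\alpha_j|\leq D=kqd$. Hence $h(T)=0$ whenever $|T|\geq kq$.

We finish with a count of Chevalley--Warning type. By (\ref{eq-indicator}), the sum of $(-1)^{|T'|}$ over all $T'\su S$ with $|T'|<q$ is $1$ if $q$ divides $|S|$, and is $0$ in $\F_p$ otherwise. Therefore
\[\sum_{S:\ q\text{ divides }|S|}(-1)^{|S|}g(S)=\sum_{|T|<kq}\ \sum_{|T'|<q}h(T)(-1)^{|T'|}\sum_{S\supseteq T\cup T'}(-1)^{|S|}.\]
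Here $|T\cup T'|\leq(k+1)q-2<L$, so every innermost sum vanishes. The left-hand side is thus zero. Since the empty set contributes $1$ to it, some non-empty $S$ must contribute as well.\qed

\section{Proof of Theorem \ref{thm-prime}}\label{sect-prime}

We begin with the greedy decomposition used in \cite[Lemma 2.1]{hz}.

\begin{lemma}\label{lem-split}
Let $d\geq0$ and $L\geq1$. Every finite sequence in $\Z_q^n$ either splits into at most $L-1$ subsequences that are $d$-independent, or has $L$ disjoint subsequences whose closures $\cl_d$ have a common point.
\end{lemma}
\begin{proof}
Repeatedly remove a maximal $d$-independent subsequence until nothing is left. Each removed subsequence is non-empty, since $\cP_d$ contains the constants. By maximality, its closure contains all terms present at the start of that round. So if there are at least $L$ rounds, any term removed in round $L$ lies in the closures of the first $L$ subsequences.
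\end{proof}

Now take $q=p$ and $d=D/p$, and consider a sequence in $\Fpn$ with no zero-sum subsequence of length $p$. By Proposition \ref{prop-selection} with $k=1$, the second alternative in Lemma \ref{lem-split} is impossible for $L=2p-1$. A $d$-independent sequence has at most $M(d)$ terms. Hence, using (\ref{eq-count}), for every odd prime $p$ we have
\begin{equation}\label{eq-simple}
\s(\Fpn)-1\leq2(p-1)M(D/p)\leq 2(p-1)\gamma_p^n.
\end{equation}
The factor $\sqrt n$ in Theorem \ref{thm-prime} comes from a more careful count.

\begin{lemma}\label{lem-count}
For $q=p\geq5$ we have $M(D/p)\leq4\gamma_p^n/\sqrt n$.
\end{lemma}
\begin{proof}
For $0<t<1$, let $Z=1+t+\dots+t^{p-1}$, and let $\xi$ be a random variable taking each value $j\in\{0,\dots,p-1\}$ with probability $t^j/Z$. Its mean
\[\mu(t)=\frac{t}{1-t}-\frac{pt^p}{1-t^p}\]
is increasing in $t$, because $t\mu'(t)$ is the variance of $\xi$. The minimum defining $\gamma_p$ is attained where $\mu(t)=1-1/p$, and we fix this $t$. Since $\mu(4/9)<4/5$ and $\mu(1/2)=1-p/(2^p-1)\geq1-1/p$, we have $4/9\leq t\leq1/2$. It follows that
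\[\Pr(\xi=0)\Pr(\xi=1)\geq t(1-t)^2\geq 1/8.\]
So for $|\theta|\leq\pi$, the function $\varphi(\theta)=\E e^{i\theta\xi}$ satisfies
\[|\varphi(\theta)|^2\leq1-\tfrac14(1-\cos\theta)\leq1-\frac{\theta^2}{2\pi^2}.\]
By Fourier inversion, a sum of $n$ independent copies of $\xi$ takes any given value with probability at most
\[\frac1{2\pi}\int_{-\infty}^\infty e^{-n\theta^2/(4\pi^2)}\,d\theta=\sqrt{\pi/n}.\]
Hence at most $\sqrt{\pi/n}\,Z^nt^{-j}$ vectors $\alpha$ have $|\alpha|=j$. Summing over $j\leq D/p$ and using $t\leq1/2$, we obtain $M(D/p)\leq2\sqrt{\pi/n}\,Z^nt^{-D/p}\leq4\gamma_p^n/\sqrt n$.
\end{proof}

By (\ref{eq-simple}) and Lemma \ref{lem-count}, we have $\s(\Fpn)\leq8(p-1)\gamma_p^n/\sqrt n+1\leq8p\,\gamma_p^n/\sqrt n$. Listing the elements of $A$ gives a sequence with no zero-sum subsequence of length $p$, so $|A|<\s(\Fpn)$. This proves Theorem \ref{thm-prime}.

\section{Proof of Proposition \ref{prop-graph}}\label{sect-graph}

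We first check that $\cP_d\cdot\cP_{d'}\su\cP_{d+d'}$, which is clear when $q=p$. In $\F_p[y,z]/(y^q,z^q)$ we have $(y+z+yz)^q=0$, and so
\[(1+y)^x(1+z)^x=\sum_{\ell=0}^{q-1}\binom{x}{\ell}(y+z+yz)^\ell\qquad\text{for }x\in\Z_q.\]
Comparing coefficients of $y^iz^j$ expresses $\binom xi\binom xj$ as a linear combination of the functions $\binom x\ell$ with $\ell\leq\min(i+j,q-1)$. Applying this in each coordinate gives the inclusion.

For $U\su V$, write $r(U)=\rk_d(\Sigma(U))$ and $r^+(U)=\rk_{d+d'}(\Sigma(U))$. Both are non-decreasing in $U$ and at most $M:=M(d+d')$. For an edge $uv\in E$, put
\[\chi(uv,U)=\begin{cases}1&\text{if }x_u+x_v\notin\cl_d(\Sigma(U)),\\0&\text{otherwise.}\end{cases}\]
This is non-increasing in $U$. We abbreviate $U\cup\{v\}$ to $U+v$.

\begin{lemma}\label{lem-first}
For $U\su V$ and $v\in V\setminus U$ we have
\[r^+(U+v)-r^+(U)\geq\sum_{u\in U:\ uv\in E}\chi(uv,U).\]
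\end{lemma}
\begin{proof}
Let $W$ be the set of neighbors $u\in U$ of $v$ with $\chi(uv,U)=1$. For each $u\in W$, choose $P_u\in\cP_d$ that vanishes on $\Sigma(U)$ and has $P_u(x_u+x_v)=1$. The neighbors of $v$ form a $d'$-independent sequence. So we can also choose $Q_u\in\cP_{d'}$ with $Q_u(x_u)=1$ and $Q_u(x_{u'})=0$ for all $u'\in W\setminus\{u\}$.

The function $s\mapsto P_u(s)Q_u(s-x_v)$ lies in $\cP_{d+d'}$. It equals $1$ at $x_u+x_v$, and it vanishes on $\Sigma(U)$ and at $x_{u'}+x_v$ for all $u'\in W\setminus\{u\}$. Hence the evaluations on $\cP_{d+d'}$ at the points $x_u+x_v$ with $u\in W$ are linearly independent modulo the evaluations at the points of $\Sigma(U)$. All of these points belong to $\Sigma(U+v)$, so the rank grows by at least $|W|$.
\end{proof}

For $U\su V$ and distinct $u,v\in V\setminus U$, define the second difference
\[\Delta_{uv}(U)=r(U+u+v)-r(U+u)-r(U+v)+r(U).\]

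\begin{lemma}\label{lem-second}
If $uv\notin E$, then $\Delta_{uv}(U)\leq0$. If $uv\in E$, then
\[\Delta_{uv}(U)\leq\chi(uv,U+u)+\chi(uv,U+v)-\chi(uv,U).\]
\end{lemma}
\begin{proof}
We use the submodular inequality $\rk_d(X\cup Y)+\rk_d(X\cap Y)\leq\rk_d(X)+\rk_d(Y)$. If $uv\notin E$, take $X=\Sigma(U+u)$ and $Y=\Sigma(U+v)$. Then $X\cup Y=\Sigma(U+u+v)$ and $X\cap Y\supseteq\Sigma(U)$, which gives the first claim.

If $uv\in E$, add the point $x_u+x_v$ to both $X$ and $Y$. Then $X\cup Y=\Sigma(U+u+v)$ and $X\cap Y\supseteq\Sigma(U)\cup\{x_u+x_v\}$. So
\[r(U+u+v)+r(U)+\chi(uv,U)\leq r(U+u)+\chi(uv,U+u)+r(U+v)+\chi(uv,U+v),\]
which is the second claim.
\end{proof}

For $0\leq t\leq1$, let $V_t\su V$ contain each vertex independently with probability $t$, and write $V_t^{uv}=V_t\setminus\{u,v\}$. Consider the following polynomials in $t$:
\begin{align*}
R(t)&=\E\,r(V_t), & F(t)&=\sum_{uv\in E}\E\,\chi(uv,V_t^{uv}),\\
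R_+(t)&=\E\,r^+(V_t), & H(t)&=\sum_{uv\in E}\E\bigl[\chi(uv,V_t^{uv}+u)+\chi(uv,V_t^{uv}+v)\bigr].
\end{align*}
Each edge is counted once in these sums.

\begin{lemma}\label{lem-integral}
We have $F(1/L)\leq3L^2M$.
\end{lemma}
\begin{proof}
The expectation of a function of a random set is multilinear in the inclusion probabilities of the individual vertices. Differentiating, as in the Margulis--Russo formula, gives
\[R_+'(t)=\sum_{v\in V}\E\bigl[r^+(V_t+v)-r^+(V_t\setminus\{v\})\bigr]\qquad\text{and}\qquad R''(t)=2\sum_{\{u,v\}}\E\,\Delta_{uv}(V_t^{uv}),\]
where the last sum is over all two-element subsets of $V$. The event $u\in V_t$ has probability $t$ and is independent of $V_t^{uv}$. So Lemma \ref{lem-first} yields
\[R_+'(t)\geq\sum_{v\in V}\ \sum_{u:\ uv\in E}t\cdot\E\,\chi(uv,V_t^{uv}+u)=tH(t).\]
Lemma \ref{lem-second} yields $R''(t)\leq2H(t)-2F(t)$. Eliminating $H$, we find that
\[tF(t)\leq R_+'(t)-\tfrac12\,tR''(t).\]
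Since $R$ is non-decreasing on $[0,1]$ and $R(0)=0$, integration by parts gives
\[\int_0^1tR''(t)\,dt=R'(1)-R(1)\geq-M.\]
Also $\int_0^1R_+'(t)\,dt\leq M$. As $F$ is non-negative and non-increasing on $[0,1]$, we conclude that
\[\frac{F(1/L)}{2L^2}\leq\int_0^1tF(t)\,dt\leq\frac32M.\qedhere\]
\end{proof}

Finally, assign each vertex to one of $U_1,\dots,U_L$, independently and uniformly at random. Each $U_j$ is distributed like $V_{1/L}$, and $\chi(uv,U_j)\leq\chi(uv,U_j\setminus\{u,v\})$. Therefore
\[\E\sum_{uv\in E}\sum_{j=1}^L\chi(uv,U_j)\leq L\cdot F(1/L)\leq3L^3M<|E|.\]
So for some outcome there is an edge $uv$ with $\chi(uv,U_j)=0$ for all $j$. The point $x_u+x_v$ then lies in every closure $\cl_d(\Sigma(U_j))$.\qed

\section{Proof of Theorem \ref{thm-even}}\label{sect-even}

Put $d=D/q$ and $d'=D/(2q)$, so that $d+d'\leq3n/2$. By (\ref{eq-count}) with $t=3/5$, we have
\[M(d+d')\leq\kappa^n,\qquad\text{where }\ \kappa=\frac52\Bigl(\frac53\Bigr)^{3/2}=5.37914\ldots\]
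Both parts of the theorem follow from a statement about colored sequences.

\begin{lemma}\label{lem-colored}
Let the terms of a sequence of length $N$ in $\Z_q^n$ be colored with $K$ colors, where $1\leq K\leq\kappa^n$. Suppose that no zero-sum subsequence of length $2q$ uses every color an even number of times. Then $N^2\leq384\,q^4K\kappa^n$.
\end{lemma}
\begin{proof}
We may assume that $N\geq8qK$, since otherwise $N^2\leq64q^2K\kappa^n$.

We claim that each color class splits into at most $4q-2$ subsequences that are $d'$-independent. If not, then by Lemma \ref{lem-split} some class has $4q-1$ disjoint subsequences whose closures $\cl_{d'}$ have a common point. Apply Proposition \ref{prop-selection} with $k=2$ to $3q-1$ of them. This gives a zero-sum subsequence of length $q$ or $2q$. If its length is $q$, apply the proposition again to the $3q-1$ subsequences that it does not meet, and if the length is again $q$, take the union. In every case we obtain a monochromatic zero-sum subsequence of length $2q$, contrary to our assumption.

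So the whole sequence splits into at most $4qK$ parts, each of them monochromatic and $d'$-independent. Let $(V,E)$ be the graph on the positions of the sequence in which two positions are adjacent if they lie in the same part. By the Cauchy--Schwarz inequality,
\[|E|\geq\frac12\Bigl(\frac{N^2}{4qK}-N\Bigr)\geq\frac{N^2}{16qK}.\]

Suppose that $|E|>24q^3\kappa^n$. Then Proposition \ref{prop-graph} applies with $L=2q-1$. It gives disjoint sets $U_1,\dots,U_{2q-1}\su V$ such that the closures $\cl_d(\Sigma(U_j))$ have a common point. By Proposition \ref{prop-selection} with $k=1$, we can pick one element from each of $q$ of the sets $\Sigma(U_j)$ so that the total is zero. These elements are the sums of $q$ disjoint edges, and the two ends of each edge have the same color. Their $2q$ endpoints form a subsequence of the forbidden kind.

Hence $N^2/(16qK)\leq|E|\leq24q^3\kappa^n$, as required.
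\end{proof}

Since $\sqrt{384}<19.6$ and $0.4\,q^2\geq1$, the conclusion of Lemma \ref{lem-colored} implies
\[N+1\leq20q^2\sqrt{K\kappa^n}.\]
Taking $K=1$ proves part (ii), because $\sqrt\kappa<2.32$.

For part (i), consider a sequence in $\Z_{2q}^n\cong\Z_2^n\times\Z_q^n$ with no zero-sum subsequence of length $2q$. Regard the component in $\Z_2^n$ as a color, so that $K=2^n$. A subsequence using every color an even number of times has sum zero in $\Z_2^n$. Thus the components in $\Z_q^n$ satisfy the assumption of Lemma \ref{lem-colored}, and part (i) follows from $\sqrt{2\kappa}<3.28$.

\section{Proof of Theorem \ref{thm-small}}\label{sect-small}

Here we use the surplus of pairs differently. We choose disjoint pairs whose sums lie in a small affine subspace modulo $p$, and so lower the dimension. Random subspaces were used in a related way by Fox and Sauermann \cite{fs}.

Fix $n$ and an odd prime $p$. For integers $a,r\geq0$, let $f(a,r)$ be the largest length of a sequence in $\Z_{2^a}^n\times\F_p^r$ with no zero-sum subsequence of length $2^ap$. By (\ref{eq-simple}) we have $f(0,r)\leq2p\,\gamma_p^r$, the case $r=0$ being trivial.

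\begin{lemma}\label{lem-recursion}
For integers $a\geq1$ and $0\leq u\leq r$, we have
\[f(a,r)\leq2^{a+n}p+2p\cdot\max\bigl(2^{n+1}p^u,\ 16f(a-1,r-u)\bigr).\]
\end{lemma}
\begin{proof}
Take a sequence attaining $f(a,r)$, and call the image of a term in $\Z_2^n\times\F_p^r$ its \emph{type}. A block of $2p$ terms of the same type has its sum in $2\Z_{2^a}^n\times\{0\}\cong\Z_{2^{a-1}}^n$. No $2^{a-1}$ disjoint blocks have total sum zero. So by (\ref{eq-harborth}), a maximal family of disjoint blocks has at most $2^{a-1+n}$ members. After removing such a family, each type occurs fewer than $2p$ times. We can therefore find $N$ terms of pairwise different types, where
\[f(a,r)\leq2^{a+n}p+2pN.\]
It remains to show that $N\geq2^{n+1}p^u$ implies $N\leq16f(a-1,r-u)$.

Within each residue class modulo $2$, form as many disjoint groups of $p^u+1$ of these terms as possible. The groups cover $N'\geq N-2^np^u\geq N/2$ terms. Terms in the same group have different components in $\F_p^r$.

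Choose a surjective linear map $\psi:\F_p^r\to\F_p^u$ and a vector $y\in\F_p^u$, independently and uniformly at random. Call a pair of terms in the same group \emph{good} if their components $x,x'\in\F_p^r$ satisfy $\psi(x+x')=y$. Keep each good pair independently with probability $1/2$. The groups contain $N'p^u/2$ pairs, so the expected number of kept pairs is $N'/4$.

If two overlapping pairs with components $\{x,x'\}$ and $\{x,x''\}$ are both good, then $\psi(x'-x'')=0$ and $y=\psi(x+x')$. Since $x'\neq x''$, this has probability at most $p^{-2u}$. There are at most $N'p^{2u}/2$ ways to choose two overlapping pairs, so the expected number of overlaps between kept pairs is at most $N'/8$. Deleting one pair for each overlap leaves, for some outcome, at least $N'/8\geq N/16$ disjoint good pairs.

Fix $z\in\F_p^r$ with $\psi(z)=y$, and subtract $(0,z)$ from the sum of each of these pairs. This gives a sequence in
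\[2\Z_{2^a}^n\times\ker\psi\ \cong\ \Z_{2^{a-1}}^n\times\F_p^{r-u}.\]
As $pz=0$, a zero-sum subsequence of length $2^{a-1}p$ in it would give one of length $2^ap$ in the original sequence. Hence $N/16\leq f(a-1,r-u)$.
\end{proof}

We have $\gamma_p>2$, since $(1+t+t^2)/\sqrt t>2$ for all $t>0$. Put $\lambda=\log(\gamma_p/2)/\log(\gamma_p^ap)$. Then $0<a\lambda<1$ and
\[2p^\lambda=\gamma_p^{1-a\lambda}=\beta_m,\]
and in particular $\beta_m<\gamma_p$. Applying Lemma \ref{lem-recursion} $a$ times with $u=\lfloor\lambda n\rfloor$ gives
\[\s(\Z_m^n)=f(a,n)+1=O_m\bigl(2^np^u+\gamma_p^{\,n-au}\bigr)=O_m(\beta_m^n).\]
This proves Theorem \ref{thm-small}.

\section{Concluding Remarks}\label{sect-remarks}

For prime moduli we have not gone below the base $\gamma_p$. In particular, we do not obtain a single base smaller than $4$ that works for all primes. Any set in which $x_1+\dots+x_p=0$ has only constant solutions satisfies the assumption of Theorem \ref{thm-prime}. So a smaller base there would be an exponential improvement of the slice rank bound for this equation, whose multi-colored form is tight \cite{ls}. For $p=3$, this is the problem of lowering the base in the cap set bound of Ellenberg and Gijswijt \cite{eg}.

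The constants in Theorem \ref{thm-even} are unlikely to be optimal. If $M(d+d')$ could be replaced by $M(d)$ in our application of Proposition \ref{prop-graph}, then $3.28$ and $2.32$ would become $2\sqrt2$ and $2$.

It would also be interesting to treat odd composite moduli. Our arguments for Theorems \ref{thm-even} and \ref{thm-small} rely on pairs, and we do not know whether $\s(\Z_{15}^n)$ is exponentially smaller than $\gamma_5^n$.

\end{document}
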